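\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{On rare events in systems with a null-recurrent fast motion: Large deviations, exit times and metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop the Freidlin--Wentzell theory of a differential equation whose random perturbation is significant only while a null-recurrent fast diffusion is near the origin. The fast motion has any dimension and any Darling--Kac index $\alpha\in(0,1)$, and it may depend on the slow one. We prove a large deviation principle with speed $\e^{-2(1-\alpha)/(2-\alpha)}$ and an explicit non-quadratic action. We then show that, uniformly over all long time scales, the distribution of the slow motion among the stable equilibria obeys a time-fractional master equation. In particular, exit times have a Mittag-Leffler limit law, and the Arrhenius exponent is the quasipotential barrier divided by $\alpha$.
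\end{abstract}

\section{Introduction}

When the variables of a model evolve at very different rates, averaging describes what the slow ones typically do during a bounded time. Over longer times, their behavior is decided by rare deviations from the averaged motion, which carry the system from one attractor to another.

A standard framework for these questions is the system
\begin{align}
dX^\e&=\e^{-2}\phi(X^\e,Y^\e)dt+\e^{-1}\varphi(X^\e,Y^\e)dW,&X^\e(0)&=x\in\R^k,\label{eq:X}\\
dY^\e&=[b_1(Y^\e)+b_2(X^\e,Y^\e)]dt+\sigma(X^\e,Y^\e)dW,&Y^\e(0)&=y\in\R^d,\label{eq:Y}
\end{align}
where $W$ is a multidimensional Brownian motion and $\e$ is small.

For a positive recurrent fast motion, the theory laid out in \cite[Chapter 7]{FW12} runs from the averaging principle (\cite{K68}) and normal deviations to large deviations and the long-time behavior they govern. For large deviations in fully coupled systems see \cite{V00}, \cite{K09}, \cite{P16}. The prototype is a small white noise perturbation of an ODE. There the action is quadratic, the logarithm of an exit time is given by the quasipotential, and the normalized exit time is asymptotically exponential (\cite{D83}).

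For a null-recurrent fast motion, the averaging principle was proved in \cite{KK01} when $k=1$ and $\phi=0$. If $b_2$ and $\sigma$ decay in $x$, it says that $Y^\e$ follows $\dot y=b_1(y)$. Pajor-Gyulai and Salins found the normal deviations, first for an independent Brownian fast motion (\cite{PGS16}) and then with full coupling (\cite{PGS17}). These have size $\sqrt\e$ and are driven by a Brownian motion run with a local time clock. Analogues for deterministic fast motions are in \cite{Ph24}. In \cite{PGS17} the results are described as parallel to the first steps of the program of \cite[Chapter 7]{FW12}. To our knowledge, neither large deviations nor metastability have been treated, even for the system of \cite{PGS16}.

In this paper we carry out these remaining steps. Our setting contains the fast motions of \cite{PGS16} and \cite{PGS17}. It also allows fast motions of any dimension that spend a time of order $t^\alpha$ in a bounded set before time $t$, where $0<\alpha<1$. All three features of the white noise prototype change. For a Brownian fast motion, where $\alpha=1/2$, this can be seen as follows. Accumulating local time $l$ costs about $l^2$ on the logarithmic scale. Given $l$, a displacement $z$ costs about $z^2/(\e l)$. Optimizing gives $\e^{-2/3}|z|^{4/3}$. Moreover, only about $\sqrt t$ opportunities to escape from an attractor occur before time $t$, and their number remains random after normalization. Hence the Arrhenius exponent doubles and the exit law is not exponential. With several attractors, the forward equation of the usual limiting Markov chain is replaced by a fractional one.

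The main difficulty is that the fast motion does not mix, so it cannot be averaged over short intervals of time. We use its resolvent to build exponential super- and submartingales that remain valid when the slow variable moves, and we cut trajectories according to local time. The resulting estimate holds at all length scales down to $\e$. At that scale the pair $(X^\e,Y^\e)$ regenerates exactly, and this is what gives limit laws in addition to logarithmic asymptotics.

Some ingredients have predecessors. Deviations of null-recurrent occupation times were studied in \cite{GZ98} and \cite{C01}, and the exponent $4/3$ appears in the Strassen law for the walk on a comb (\cite{CCFR09}). Mittag-Leffler escape laws were obtained in \cite{MK00} from a postulated fractional Fokker--Planck equation. Fractional kinetics was derived for trap models in \cite{BAC07} and for cellular flows in \cite{HIKNP18}. In \eqref{eq:Y} the field $b_1$ keeps acting while the noise is off, so the problem does not reduce to a time change of a small-noise diffusion. We also borrow Cram\'er's tilting, Nummelin's splitting (\cite{N78}), and the idea of identifying metastable dynamics through resolvents (\cite{LMS25}).

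The results are stated in Section \ref{sec:main}, and Section \ref{sec:aux} collects estimates on the fast motion. Section \ref{sec:simple} treats the case in which the slow variable is almost frozen. The two theorems and the corollary are proved in Sections \ref{sec:ldp}--\ref{sec:cor}.

\section{The main results}\label{sec:main}

Let $L_y=\frac12\Tr(\varphi\varphi^T(x,y)\nabla_x^2)+\phi(x,y)\cdot\nabla_x$ be the generator of the frozen fast motion, and let $G^y_\la=(\la-L_y)^{-1}$ be its resolvent. We assume the following.
\begin{itemize}
\item[(A1)] $b_1$ is globally Lipschitz. For every compact $K\subset\R^k$, the coefficients $\phi,\varphi,b_2,\sigma$ are bounded and Lipschitz on $K\times\R^d$, and $\varphi\varphi^T$ is uniformly positive definite there.
\item[(A2)] Outside some closed ball $K_0$ we have $L_y=\varrho(x,y)L_0$. The function $\log\varrho$ is bounded, and it is uniformly continuous in $y$, uniformly in $x$.
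\item[(A3)] Each $L_y$ generates a recurrent diffusion. There are $\alpha\in(0,1)$ and nonzero invariant Radon measures $\mu_y$ such that
\[
\lim_{\la\to0}\la^\alpha G_\la^yg(x)=\mu_y(g),\qquad g\in C_c(\R^k),\ x\in\R^k.
\]
\item[(A4)] The function $\hat g(x)=\sup_y(|b_2|+\Tr\,\sigma\sigma^T)(x,y)$ satisfies
\[
\inf_{K\text{ compact}}\ \limsup_{\la\to0}\ \la^\alpha\sup_xG^0_\la(\hat g\one_{K^c})(x)=0.
\]
\item[(A5)] The range $\mathcal E\neq\{0\}$ of $A(y)=\int\sigma\sigma^T(x,y)\mu_y(dx)$ does not depend on $y$.
\end{itemize}
By (A2), the slow variable may act on the fast one in any way inside $K_0$, and through its speed elsewhere. Assumption (A3) is the Darling--Kac condition (\cite{DK57}, \cite{HL03}), and it fixes the normalization of $\mu_y$. The noises in the two equations may be correlated.

\begin{Remark}\label{rem:ex}
(i) The hypotheses of \cite{PGS17} imply (A1)--(A4) with $\alpha=1/2$. There $k=1$, $\phi=0$, the coefficients are Lipschitz, $|\varphi|$ is bounded above and below, $\hat g\in L^1(\R)$, and $|\varphi|^{-2}$ has Ces\`aro limits $p_\pm(y)$ at $\pm\infty$. Assumptions (A1) and (A2) are immediate. Assumption (A4) follows from the bound $\E\int_0^t|g|(X)ds\le C\|g\|_{L^1}\sqrt t$ of \cite[Lemma 3.1]{PGS17}. For (A3), let $\psi_\pm$ solve $\psi''=2\la|\varphi|^{-2}\psi$ with $\psi_\pm(0)=1$ and $\psi_\pm(\pm\infty)=0$. Rescaling $x$ by $\sqrt\la$ gives $\psi_\pm'(0)\sim\mp\sqrt{2\la p_\pm}$, and the formula for the Green function yields
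\[
\mu_y(dx)=\frac{\sqrt2}{\sqrt{p_+(y)}+\sqrt{p_-(y)}}\,\frac{dx}{|\varphi(x,y)|^2}.
\]
(ii) For any $k$ and $\alpha$, let $L_y$ equal $\frac12\Delta-(\alpha-1+\frac k2)|x|^{-2}x\cdot\nabla$ outside a ball, and let it be arbitrary inside, subject to (A1). Outside the ball the radial part is a Bessel process of dimension $2-2\alpha$. Its return times have tails $ct^{-\alpha}$, which gives (A3). Assumption (A4) is trivial if $\hat g$ has compact support.
\end{Remark}

Put
\[
r=r_\e=\e^{-\frac{2(1-\alpha)}{2-\alpha}},\qquad q=\frac2{2-\alpha},\qquad H(y,p)=\Big(\frac12\langle A(y)p,p\rangle\Big)^{1/\alpha}.
\]
Note that $r\to\infty$ and $\e r\to0$. The Legendre transform of $H$ in $p$ is infinite off $\mathcal E$, and
\[
H^*(y,v)=\frac{2-\alpha}2\Big(\alpha^\alpha2^{1-\alpha}\langle A(y)^{-1}v,v\rangle\Big)^{\frac1{2-\alpha}},\qquad v\in\mathcal E.
\]
For absolutely continuous $\gamma$ define
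\[
S_T(\gamma)=\int_0^TH^*\big(\gamma(t),\dot\gamma(t)-b_1(\gamma(t))\big)dt,
\]
and let $S_T(\gamma)=\infty$ for other paths.

\begin{Theorem}\label{thm:ldp}
Assume (A1)--(A5). Let $X^\e(0)$ be bounded and $Y^\e(0)\to y$. Then $Y^\e$ satisfies the large deviation principle in $C([0,T],\R^d)$ with speed $r_\e$. The rate function equals $S_T$ on paths starting at $y$, is infinite elsewhere, and has compact level sets. The upper bound holds without any restriction on $X^\e(0)$.
\end{Theorem}

We turn to long times. Let $D\subset\R^d$ be a bounded connected open set with $C^2$ boundary, and let $\tau_D$ be the exit time of $Y^\e$ from $D$. The quasipotential is
\[
V(y,z)=\inf\{S_T(\gamma):\ T\ge0,\ \gamma([0,T])\subset\bar D,\ \gamma(0)=y,\ \gamma(T)=z\}.
\]
It is extended to sets by taking infima. We add three assumptions.
\begin{itemize}
\item[(B1)] $A(y)$ is invertible.
\item[(B2)] $b_1$ has finitely many zeros in $\bar D$, and every solution of $\dot y=b_1(y)$ that stays in $\bar D$ converges to one of them. The zeros $O_1,\dots,O_m\in D$ are asymptotically stable. Every other zero $z$ satisfies $V(z,\{O_1,\dots,O_m\}\cup\partial D)=0$.
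\item[(B3)] For each $i$ there is a point $x_i$ at which $\binom{\varphi}{\sigma}(x_i,O_i)$ has rank $k+d$.
\end{itemize}
Assumption (B2) allows saddles and characteristic boundaries. It holds, for instance, for the gradient flow of a Morse function with no local minimum on $\partial D$. Write $V_{ij}=V(O_i,O_j)$ and $V_{i0}=V(O_i,\partial D)$. Let $D_i$ be the set of points whose trajectory stays in $D$ and converges to $O_i$. Finally, let $E_\alpha(z)=\sum_{n\ge0}z^n/\Gamma(1+n\alpha)$ be the Mittag-Leffler function.

\begin{Theorem}\label{thm:meta}
Assume (A1)--(A4) and (B1)--(B3). There are $m\times m$ matrices $Q^\e$ with the following properties. With $Q^\e_{i0}=-\sum_{j=1}^mQ^\e_{ij}$,
\begin{equation}\label{eq:rates}
Q^\e_{ij}=\exp\big(-r_\e(V_{ij}+o(1))\big),\qquad 0\le j\le m,\ j\ne i.
\end{equation}
For all $x\in\R^k$, $y\in D_i$, $F\in C(\bar D)$ and $t_\e\to\infty$,
\begin{equation}\label{eq:master}
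\lim_{\e\to0}\ \sup_{t\ge t_\e}\Big|\E_{x,y}\big[F(Y^\e(t));\,t<\tau_D\big]-\sum_{j=1}^m\big[E_\alpha(t^\alpha Q^\e)\big]_{ij}F(O_j)\Big|=0.
\end{equation}
\end{Theorem}

\begin{Remark}
The matrix $P(t)=E_\alpha(t^\alpha Q)$ solves the master equation $\partial_t^\alpha P=PQ$, where $\partial_t^\alpha$ is the Caputo derivative. For a sub-Markov generator $Q$ we have the classical identities
\begin{equation}\label{eq:ML}
E_\alpha(t^\alpha Q)=\E\,e^{t^\alpha\mathcal MQ},\qquad s\int_0^\infty e^{-st}E_\alpha(t^\alpha Q)dt=s^\alpha(s^\alpha-Q)^{-1}.
\end{equation}
Here $\mathcal M$ is the inverse $\alpha$-stable subordinator at time one, a positive random variable with a density (see \cite{HL03}). Thus the metastable states are those of the Freidlin--Wentzell hierarchy of cycles built from the numbers $V_{ij}$, with every exponent of time divided by $\alpha$. No genericity of the $V_{ij}$ is needed in \eqref{eq:master}.
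\end{Remark}

The case of one attractor solves the exit problem.

\begin{Corollary}\label{cor:exit}
In the setting of Theorem \ref{thm:meta}, let $m=1$. There are constants $T_\e$ with $r_\e^{-1}\log T_\e\to V_{10}/\alpha$ such that, for $x\in\R^k$ and $y\in D_1$,
\[
\P_{x,y}(\tau_D>tT_\e)\to E_\alpha(-t^\alpha),\qquad t>0.
\]
Moreover, the distance from $Y^\e(\tau_D)$ to the set of minimizers of $V(O_1,\cdot)$ on $\partial D$ tends to zero in probability.
\end{Corollary}

\subsubsection*{An example: Brownian fast motion}

Let $X^\e=W_1/\e$, let $W_2$ be independent of $W_1$, and let $\sigma$ be Lipschitz with $\|\sigma\|_{L^2(\R)}=1$. Then $r=\e^{-2/3}$ and $\mu(dx)=dx/\sqrt2$. For the oscillator $\ddot z+z=\sigma(X^\e)\dot W_2$ of \cite{PGS16}, the action is $\frac34 2^{1/3}\int_0^T|\ddot z+z|^{4/3}dt$.

For the scalar equation $dY^\e=-\Phi'(Y^\e)dt+\sigma(X^\e)dW_2$, the cost of climbing from a minimum $O$ to a point $z>O$ of its well is
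\[
V(O,z)=2\int_O^z|\Phi'(u)|^{1/3}du.
\]
A wide shallow well can therefore be more stable than a narrow deep one. If $\Phi(y)=y^2/2$ and $D=(-1,1)$, then $\log T_\e\sim3\e^{-2/3}$ and $\P(\tau_D>tT_\e)\to e^t\operatorname{erfc}\sqrt t$. This limit law has infinite mean.

\section{Auxiliary lemmas}\label{sec:aux}

We drop the superscript $\e$. The letters $c,C$ denote positive constants independent of $\e$, and $C_*$ is a bound for $\varrho$ and $1/\varrho$. A \emph{test function} is a Lipschitz function on $\R^k$ with compact support. By ellipticity, $\mu_y(g)>0$ for every nonzero test function $g\ge0$.

The resolvent blows up as $\la\to0$, but its derivatives do not.

\begin{Lemma}\label{lem:res}
Fix $y$ and a test function $g$, and let $u=G^y_\la g$ with $\la\le1$. The first two derivatives of $u$ are bounded on compact sets, uniformly in $\la$. There is a bounded increasing function $\omega$ with $\omega(0+)=0$ such that
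\begin{equation}\label{eq:freeze}
|(L_z-L_y)u|\le\omega(|z-y|)\,(\la|u|+|g|+\one_{K_0}).
\end{equation}
If $g\ge0$, put $\bar u=\max u$ and $h=\bar u-u$. Then $h$ is bounded on compact sets uniformly in $\la$, $\la^\alpha\bar u\to\mu_y(g)$, and $L_zh\le C$ for all $z$.
\end{Lemma}

\begin{proof}
Let $g\ge0$. By the strong Markov property, $u$ attains its maximum on the support of $g$. So $h\ge0$ vanishes somewhere in a fixed compact set, and $L_yh=g-\la u$ is bounded by $\max g$ in absolute value. Harnack's inequality with a right-hand side bounds $h$ on compact sets. The interior Schauder estimate for $(L_y-\la)h=g-\la\bar u$ then bounds its derivatives (see \cite{GT01} for both estimates). By linearity the derivative bounds hold for signed $g$. The remaining claims follow from (A3), from (A1) on $K_0$, and from $L_zu=\frac{\varrho(x,z)}{\varrho(x,y)}(\la u-g)$ off $K_0$.
\end{proof}

Call $(X,Z)$ \emph{admissible} if $Z$ is a progressively measurable process in $\R^d$ and $X$ solves \eqref{eq:X} with $Z$ in place of $Y$. Our constants will be the same for all admissible pairs. An admissible pair restarted at a stopping time is admissible, so the estimates also hold conditionally.

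We use two standard facts. First, by (A2), outside $K_0$ the process $X$ is an $L_0$-diffusion run with a clock of speed between $\e^{-2}/C_*$ and $C_*\e^{-2}$. Second, take $\e=1$, a compact set $K$ and $\rho>0$. If $X(0)\in K$ and $x'\in K$, then $|X-x'|<\rho$ throughout $[\frac12,1]$ with probability at least $c(K,\rho)>0$. This is the support estimate for elliptic It\^o processes, which follows from Girsanov's theorem. Consequently $X$ does not explode, and it spends infinite time in every ball. In particular \eqref{eq:X}--\eqref{eq:Y} has a unique global solution.

For a closed ball $K\supset K_0$, let $\theta_0$ be the first visit of $X$ to $K$, and put
\begin{equation}\label{eq:windows}
\theta_{j+1}=\inf\{t\ge\theta_j+1:X(t)\in K\}.
\end{equation}
We call the intervals $[\theta_j,\theta_j+1]$ \emph{windows}. Outside them, $X\notin K$.

\begin{Lemma}\label{lem:occ}
Let $(X,Z)$ be admissible.
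\begin{itemize}
\item[(a)] If $X(0)\in K$, $s\le1$ and $\e$ is small, then $\E[1-e^{-s\theta_1}]\le C_K\e^{-2}s^\alpha$.
\item[(b)] $\E\int_0^t\one_K(X)ds\le C_K\e^{2-2\alpha}t^\alpha$ for $t\ge\e^2$.
\item[(c)] For each $\eta>0$ there are $K$ and $t_0$ such that $\E\int_0^t(\hat g\one_{K^c})(X)ds\le\eta\e^{2-2\alpha}t^\alpha$ for $t\ge t_0\e^2$.
\item[(d)] $\sup_y\mu_y(\hat g\one_{K^c})\to0$ as $K\uparrow\R^k$, and $A$ is bounded and continuous.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix a nonzero test function $f\ge0$ supported in $K_0$. Let $u=G_\la^0f$, with $\bar u$ and $h$ as in Lemma \ref{lem:res}. Let $e_\la^K(x)$ be the Laplace transform of the hitting time of $K$ by the $L_0$-diffusion started at $x$. With $C_1=\sup_\la\max_Kh$, the strong Markov property gives $(\bar u-C_1)e^K_\la\le u\le\bar ue^K_\la$. Hence
\begin{equation}\label{eq:hit}
h-C_1\le\bar u(1-e_\la^K)\le h.
\end{equation}

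(a) Take $\la=C_*s\e^2$. By the time change and \eqref{eq:hit}, $\E[1-e^{-s\theta_1}]\le s+\E h(X(1))/\bar u$. Since $L_zh\le C$, we have $\E h(X(1))\le C\e^{-2}$, and (a) follows.

(b) By scaling we may take $\e=1$, here and in (c). By recurrence, there is a ball $K'\ni0$ such that the $L_0$-diffusion started at $0$ accumulates an expected integral of $f$ of at least $C_1+3$ before leaving $K'$. We have $L_0h=f-\la u$, and $\la u\to0$ uniformly. Dynkin's formula thus gives $\max_{\partial K'}h\ge C_1+2$ for small $\la$. By the gradient bound, $h\ge C_1+1$ on a ball of fixed radius centered on $\partial K'$. Starting in $K$, $X(1)$ lies in that ball with probability at least $c$. So \eqref{eq:hit} gives $\E e^{-C_*\la\theta_1}\le1-c\la^\alpha$. For any starting point, therefore,
\[
\E\int_0^\infty e^{-C_*\la t}\one_K(X)dt\le\sum_j\E e^{-C_*\la\theta_j}\le C\la^{-\alpha}.
\]
Now take $\la$ of order $1/t$.

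(c) Choose $K$, containing a fixed neighborhood of $K_0$, such that $G^0_\la(\hat g\one_{K^c})\le\eta\la^{-\alpha}$ for small $\la$. Let $v=G_\la^0g$ for a test function $0\le g\le\hat g\one_{K^c}$. Let $x'$ minimize $v$ on $K_0$, and put $\beta=v(x')/\bar u\le C\eta$. Then $v\ge v(x')e_\la^{K_0}\ge\beta u$. The nonnegative function $w=v-\beta u$ satisfies
\[
w(x')=\beta h(x')\le C\eta,\qquad(\la-L_0)w=-\beta f\quad\text{on }K.
\]
By the Harnack and Schauder estimates, the first two derivatives of $w$, and hence of $v$, are at most $C\eta$ on $K_0$. Here $C$ is independent of $K$ and $g$. Therefore
\[
L_zv\le C_*\eta\la^{1-\alpha}-g/C_*+C\eta\one_{K_0}.
\]
It\^o's formula on $[0,1/\la]$ and (b) give $\E\int_0^{1/\la}g(X)dt\le C\eta\la^{-\alpha}$. Let $g\uparrow\hat g\one_{K^c}$.

(d) The first claim and the boundedness of $A$ follow from (A3), (b) and (c) with $Z\equiv y$. It remains to show that $\mu_y(g)$ is continuous in $y$ for test functions $g$. By linearity we may assume $g\ge\one_{K_0}$. By \eqref{eq:freeze}, with $\omega=\omega(|z-y|)<1/2$,
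\[
(1-2\omega)G^z_{(1+\omega)\la}g\le G^y_\la g\le(1+2\omega)G^z_{(1-\omega)\la}g.
\]
Multiply by $\la^\alpha$, let $\la\to0$, and then let $z\to y$.
\end{proof}

For a test function $0\le\chi\le1$, define the perturbation and its truncation by
\[
N(t)=\int_0^tb_2(X,Z)ds+\int_0^t\sigma(X,Z)dW,\qquad M(t)=\int_0^t\chi(X)\sigma(X,Z)dW.
\]
To a length $a>0$ we attach the time
\begin{equation}\label{eq:scale}
\vartheta=\vartheta(a)=\e^2(a/\e)^{2/\alpha}=r^{-1}(ar)^{2/\alpha}.
\end{equation}
Then $\e^{2-2\alpha}\vartheta^\alpha=a^2$, so $N$ typically moves by $a$ in time $\vartheta$. Also $\vartheta\le a$ for $a\le1/r$, with equality at $a=1/r$.

\begin{Lemma}\label{lem:exp}
(a) If $C\e\le a\le1$, then $\P(\sup_{t\le n\vartheta}|N|>za)\le Ce^{n-cz}$ for all $n,z>0$.

(b) For all $\kappa,R>0$ there are $K$ and $C'$ such that, if $\chi=1$ on $K$, $C'\e\le a\le1/C'$ and $n\ge1$, then
\[
\P\Big(\sup_{t\le n\vartheta}|N-M|>\kappa na\Big)\le e^{-Rn}.
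\]
\end{Lemma}

\begin{proof}
For $p\in\R^d$, the process $\langle p,N-M\rangle/a$ is at most the logarithm of a stochastic exponential plus
\[
\Phi(t)=\frac{|p|^2}{2a^2}\int_0^t((1-\chi)^2\hat g)(X)ds+\frac{|p|}a\int_0^t\hat g(X)ds.
\]
Suppose $\E\Phi(\vartheta)\le1/2$ for all admissible pairs. Iterated conditioning gives $\E\Phi(\vartheta)^j\le j!\,2^{-j}$ (Khasminskii's lemma), so $\E e^{\Phi(n\vartheta)}\le2^{n+1}$. Consequently
\[
\P\Big(\sup_{t\le n\vartheta}\langle p,N-M\rangle>2za\Big)\le(1+2^{n+1})e^{-z}.
\]
We apply this with $p$ in the coordinate directions and check the supposition by Lemma \ref{lem:occ}. For (a), take $\chi=0$ and $|p|$ small. For (b), take first $|p|$ large, and then $K$ and $C'$ large.
\end{proof}

Take $a=1/(\zeta r)$ in (a) and optimize over the constant $\zeta$. For fixed $\kappa,\Delta>0$ and small $\e$, this gives
\begin{equation}\label{eq:tight}
\P\Big(\sup_{t\le\Delta}|N|>\kappa\Big)\le C\exp\big(-cr(\kappa\Delta^{-\alpha/2})^q\big),
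\end{equation}
with $c$ independent of $\kappa$ and $\Delta$.

\section{A simpler case}\label{sec:simple}

We first study admissible pairs for which $Z$ stays within $\delta$ of a fixed point $y$. Such a pair is obtained from $(X,Y)$ by setting $Z=y$ once $Y$ has left $B_\delta(y)$ and continuing $X$ accordingly. We call it the \emph{localized pair}.

Fix a test function $f\ge0$ with $\mu_y(f)=1$. With $a$ and $\vartheta$ as in \eqref{eq:scale}, put
\[
\ell(t)=a^{-2}\int_0^tf(X)ds,\qquad\tau_n=\inf\{t:\ell(t)\ge n\},\qquad\Lambda(p,s)=\tfrac12\langle A(y)p,p\rangle-s^\alpha.
\]
For $n>0$, the time $\tau_n$ is finite and $X(\tau_n)\in\operatorname{supp}f$.

\begin{Lemma}\label{lem:mgf}
Let $K$ be compact, $p\in\R^d$, $s>0$ and $0<\eta<s^\alpha/2$. Suppose that $4|p|^2\mu_y((1-\chi^2)\hat g)\le\eta$. There are $\delta$ and $C$ such that the following holds whenever $|Z-y|\le\delta$ and $\e/a\le\delta$. For every starting point and every finite stopping time $\tau$,
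\begin{equation}\label{eq:upper}
\E\exp\Big(\frac{\langle p,M(\tau)\rangle}a-\frac{s\tau}\vartheta-(\Lambda(p,s)+\eta)\ell(\tau)\Big)\le C.
\end{equation}
For $X(0)\in K$ and $n>0$,
\begin{equation}\label{eq:lower}
\E\exp\Big(\frac{\langle p,M(\tau_n)\rangle}a-\frac{s\tau_n}\vartheta\Big)\ge\frac14e^{n(\Lambda(p,s)-\eta)}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\la=\e^2/\vartheta$, so that $\la^\alpha=\e^2/a^2$. Below, $o(1)$ refers to $\delta\to0$. Put $g_0=\frac12\chi^2|\sigma^T(\cdot,y)p|^2$. Then
\begin{equation}\label{eq:g0}
0\le\tfrac12\langle A(y)p,p\rangle-\mu_y(g_0)\le\eta/2,
\end{equation}
and the same is true with $2p$ in place of $p$. This is the only use of the condition on $\chi$.

Let $w\ge0$ be a test function that is at least one on $K_0$ and on the supports of $\chi$ and $f$. Put $\beta=\eta/(4\mu_y(w))$ and
\[
g_\pm=g_0-(\Lambda\pm\eta)f\pm\beta w.
\]
By \eqref{eq:g0}, $\mu_y(g_\pm)=s_\pm^\alpha$ with $0<s_+<s<s_-$. Define
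\[
\Psi_\pm=\la^\alpha G^y_{s_\pm\la}g_\pm.
\]
By (A3) and Lemma \ref{lem:res}, $\Psi_\pm\to1$ and $\nabla\Psi_\pm=O(\la^\alpha)$ uniformly on compact sets. Stopping the frozen diffusion on the support of $g_\pm$, we see that $0<\Psi_\pm\le2$ everywhere for small $\la$. By \eqref{eq:freeze},
\begin{equation}\label{eq:eigen}
L_Z\Psi_\pm=s_\pm\la\Psi_\pm-\la^\alpha g_\pm+o(1)(\la\Psi_\pm+\la^\alpha w).
\end{equation}

Consider the two processes
\[
\mathcal X_\pm(t)=\Psi(X(t))\exp\big(\langle p,M(t)\rangle/a-st/\vartheta-(\Lambda\pm\eta)\ell(t)\big).
\]
For the lower sign we take $\Psi=\Psi_-$. For the upper sign we take $\Psi=\Psi_++\beta'$ with a small constant $\beta'>0$. By It\^o's formula, the drift of $\mathcal X_\pm$ is $\e^{-2}\mathcal X_\pm$ times
\[
\frac{L_Z\Psi}\Psi-s\la+\la^\alpha\Big(\frac12\chi^2|\sigma^Tp|^2-(\Lambda\pm\eta)f\Big)+\la^{\alpha/2}\chi\frac{\langle\varphi^T\nabla\Psi,\sigma^Tp\rangle}\Psi.
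\]
The last term is $O(\la^{3\alpha/2})w$. The bracket equals $g_\pm\mp\beta w+o(1)w$. We have $|g_\pm|\le Cw$, and $\Psi_\pm=1+o(1)$ on the support of $w$. So by \eqref{eq:eigen} the whole expression is
\begin{align*}
&\le(s_+-s+o(1))\la-(\beta-C\beta'-o(1))\la^\alpha w&&\text{for }\mathcal X_+,\\
&\ge(s_--s-o(1))\la+(\beta-o(1))\la^\alpha w&&\text{for }\mathcal X_-.
\end{align*}
For small $\beta'$ and $\delta$, the process $\mathcal X_+$ is thus a positive supermartingale and $\mathcal X_-$ is a local submartingale. The first statement gives \eqref{eq:upper}, because $\beta'\le\Psi\le3$.

By \eqref{eq:upper} for $(2p,2s)$, the variables $\mathcal X_-(\tau)$, over stopping times $\tau\le\tau_n$, are bounded in $L^2$. Hence $\E\mathcal X_-(\tau_n)\ge\Psi_-(X(0))\ge1/2$. Since $\Psi_-\le2$, this is \eqref{eq:lower}.
\end{proof}

The next lemma concerns the original system. It moves the slow variable with a prescribed velocity and returns the fast one to a prescribed ball.

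\begin{Lemma}\label{lem:step}
Let $K\subset\R^k$ and $\mathcal K\subset\R^d\times(\mathcal E\setminus\{0\})$ be compact, let $U\subset\R^k$ be a ball, and let $\kappa\in(0,1)$. There is $C_0$ with the following property. Suppose that
\[
x\in K,\qquad(y,v)\in\mathcal K,\qquad C_0\e\le a\le1/r,\qquad C_0\le n\le1/(C_0a).
\]
Then there is a stopping time $\tau$ such that, with $\P_{x,y}$-probability at least $e^{-n(H^*(y,v)+\kappa)}$,
\[
X(\tau)\in U,\quad|\tau-n\vartheta|\le\kappa n\vartheta,\quad|N(\tau)-nav|\le\kappa na,\quad\sup_{t\le\tau}|N|\le C_0na.
\]
\end{Lemma}

\begin{proof}
By (A5), $H^*$ is continuous on $\R^d\times\mathcal E$. By compactness it suffices to fix $(y,v)$ and prove the claim for all slow starting points near $y$, with $\kappa$ replaced by $C(y,v)\kappa$.

Take $f$ supported in $U$. Choose $p$ with $\nabla_pH(y,p)=v$. Put $s=H(y,p)>0$, $l=s^{1-\alpha}/\alpha$, $\mathbf p=(p,s)$ and $\mathbf v=(v,-1)$. Then
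\[
\Lambda(\mathbf p)=0,\qquad l\nabla\Lambda(\mathbf p)=\mathbf v,\qquad\langle\mathbf p,\mathbf v\rangle=H^*(y,v).
\]
Let $\mathbf e$ range over the signed coordinate vectors of $\R^{d+1}$. Choose $0<\zeta<\min(s,1)$ such that $l\Lambda(\mathbf p+\zeta\mathbf e)-\zeta\langle\mathbf e,\mathbf v\rangle\le\zeta\kappa/2$ for all $\mathbf e$. Then choose a small $\eta\le\zeta\kappa/(8l)$. Take $\chi=1$ on a ball so large that Lemma \ref{lem:mgf} applies at $\mathbf p$ and at all $\mathbf p+\zeta\mathbf e$, and that Lemma \ref{lem:exp}(b) applies with $R$ as large as needed below.

For the localized pair, let $\tau=\tau_{ln}$ and $\Xi=(M(\tau)/a,-\tau/\vartheta)$. By \eqref{eq:lower}, $\E e^{\langle\mathbf p,\Xi\rangle}\ge\frac14e^{-n\zeta\kappa/8}$. By \eqref{eq:upper},
\[
\E\big[e^{\langle\mathbf p,\Xi\rangle};\langle\mathbf e,\Xi-n\mathbf v\rangle>\kappa n\big]
\le e^{-n\zeta(\kappa+\langle\mathbf e,\mathbf v\rangle)}\,\E e^{\langle\mathbf p+\zeta\mathbf e,\Xi\rangle}\le Ce^{-3n\zeta\kappa/8}.
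\]
For large $n$, the event $\{|\Xi-n\mathbf v|_\infty\le\kappa n\}$ thus carries at least half of $\E e^{\langle\mathbf p,\Xi\rangle}$. Its probability is therefore at least $e^{-n(H^*(y,v)+C(y,v)\kappa)}$.

On this event $\tau\le2n\vartheta$. By Lemma \ref{lem:exp}, we lose at most half of its probability by requiring also that $|N-M|\le2\kappa na$ and $|N|\le C_1na$ on $[0,2n\vartheta]$, for a large constant $C_1$. Recall that $\vartheta\le a$. On the resulting event, $Y$ moves by at most $(C+C_1)na$ up to the earlier of $\tau$ and its exit from $B_\delta(y)$. If $Y(0)\in B_{\delta/2}(y)$ and $C_0$ is large, it does not exit. The localized pair then agrees with $(X,Y)$ up to time $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

For a path $\gamma$ let $N_\gamma(t)=\gamma(t)-\gamma(0)-\int_0^tb_1(\gamma)ds$, so that $N=N_Y$. By Gronwall's lemma, $\gamma$ is a Lipschitz function of $(\gamma(0),N_\gamma)$. We have
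\begin{equation}\label{eq:dual}
S_T(\gamma)=\sup_p\Big(\int_0^T\langle p,dN_\gamma\rangle-\int_0^TH(\gamma,p)dt\Big),
\end{equation}
where $p$ runs over step functions. Indeed, $0\le H\le C|p|^{2/\alpha}$, so a bound on the supremum bounds $\dot N_\gamma$ in $L^q$. In that case the supremum extends to $p\in L^{2/\alpha}$ and can be taken pointwise. It follows that $S_T$ is lower semicontinuous, and that its level sets are compact when $\gamma(0)$ ranges over a compact set.

\subsubsection*{The upper bound}

By \eqref{eq:tight}, the laws of $N$, and hence those of $Y$, are exponentially tight at speed $r$. It is therefore enough (see \cite[Chapter 4]{DZ98}) to show that, for every $\gamma$,
\begin{equation}\label{eq:local}
\lim_{\rho\to0}\limsup_{\e\to0}r^{-1}\log\P(\|Y-\gamma\|_\infty\le\rho)\le-S_T(\gamma).
\end{equation}
Fix a step function $p$ and $\kappa,R>0$, and take $a=\vartheta=1/r$. We apply \eqref{eq:upper} at each point $z$ of the range of $\gamma$, for each value of $p$, with $s=H(z,p)+\kappa$. We take $\eta$ so small that $\Lambda+\eta\le0$. By Lemma \ref{lem:occ}(d), one $\eta$ and one $\chi$ serve for all $z$. By Lemma \ref{lem:exp}(b), we may also arrange that $\P(\|N-M\|_\infty>\kappa)\le e^{-Rr}$.

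By compactness, $[0,T]$ splits into finitely many intervals with the following property. On each of them $p$ is constant, and for some $z$ we have $|\gamma-z|<\delta(z)/2$ and $H(z,p)\le H(\gamma,p)+\kappa$. Conditioning successively and using localized pairs, we obtain for small $\rho$
\[
\E\Big[\exp\Big(r\int_0^T\langle p,dM\rangle\Big);\|Y-\gamma\|_\infty\le\rho\Big]\le C\exp\Big(r\int_0^T(H(\gamma,p)+2\kappa)dt\Big).
\]
If $\|Y-\gamma\|_\infty\le\rho$ and $\|N-M\|_\infty\le\kappa$, then $\int\langle p,dM\rangle\ge\int\langle p,dN_\gamma\rangle-C_p(\rho+\kappa)$, with $C_p$ independent of $\rho$ and $\kappa$. Apply Chebyshev's inequality and let $\e\to0$, $\rho\to0$, $\kappa\to0$ and $R\to\infty$. By \eqref{eq:dual}, this proves \eqref{eq:local}. The value of $X(0)$ played no role.

\subsubsection*{The lower bound}

The lower bound is contained in the following stronger statement, which we need again in Section \ref{sec:meta}.

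\begin{Lemma}\label{lem:tube}
Let $S_T(\gamma)<\infty$, let $K$ be compact, let $U$ be a closed ball, and let $\eta>0$. There is $\eta'>0$ such that the following holds for small $\e$, all $x\in K$ and all $|y-\gamma(0)|\le\eta'$. For some stopping time $\tau$, with $\P_{x,y}$-probability at least $e^{-r(S_T(\gamma)+\eta)}$,
\[
T\le\tau\le T+1,\qquad X(\tau)\in U,\qquad\sup_{t\le\tau}|Y(t)-\gamma(t\wedge T)|<\eta.
\]
\end{Lemma}

\begin{proof}
Continue $\gamma$ along the unperturbed flow, and take $T'$ slightly larger than $T$. On $\R^d\times\mathcal E$ the function $H^*$ is continuous and at most $C|v|^q$, locally in $y$. Approximating $\dot N_\gamma$ in $L^q$ therefore changes $\gamma$ and its action as little as we like. So we may assume that, on $[0,T']$, $\dot N_\gamma$ is a step function with values in $\mathcal E\setminus\{0\}$ and jumps at rational multiples of $T'$.

Fix $\kappa$. Let $C_0$ be given by Lemma \ref{lem:step} for $K\cup U$, these velocities, and the closed $1$-neighborhood of $\gamma([0,T'])$. Divide $[0,T']$ into intervals of equal length $\Delta\le\kappa/C_0$ on which $\dot N_\gamma$ has constant values $v_0,v_1,\dots$. Apply Lemma \ref{lem:step} repeatedly, each time from the current position, with $a=\vartheta=1/r$, $n=r\Delta$ and $v=v_j$.

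If the first $j$ steps succeed, they end within $\kappa T'$ of time $j\Delta$, and $|N-N_\gamma|\le C\kappa$ up to then. Hence $|Y-\gamma|\le C(\kappa+\eta')$ up to then, and the lemma applies again. All the steps succeed with probability at least
\[
\exp\Big(-r\sum_j\Delta\Big[\kappa+\sup_{|z-\gamma(j\Delta)|\le C(\kappa+\eta')}H^*(z,v_j)\Big]\Big).
\]
The sum tends to $S_{T'}(\gamma)$ as $\kappa,\eta'\to0$. Let $\tau$ be the end of the last step.
\end{proof}

This completes the proof of Theorem \ref{thm:ldp}. Since it holds along arbitrary sequences of initial points, the upper bound for closed sets is uniform over $x\in\R^k$ and over $y$ in compact sets.

\section{Proof of Theorem \ref{thm:meta}}\label{sec:meta}

We cut the trajectory into regeneration cycles. Theorem \ref{thm:ldp} gives the probability that a cycle leads to another equilibrium, and the resolvent gives the tail of its duration. A renewal argument then yields \eqref{eq:master}.

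Call a path $\gamma$ \emph{$\kappa$-quiet} on an interval if $|N_\gamma(t)-N_\gamma(t')|\le\kappa$ for all $t,t'$ in the interval with $|t-t'|\le1$. By \eqref{eq:tight}, for small $\e$ and all $t$,
\begin{equation}\label{eq:quiet1}
\P(Y\text{ is not $\kappa$-quiet on }[0,t])\le(t+1)e^{-c(\kappa)r}.
\end{equation}
The process $M$ is constant while $X\notin\operatorname{supp}\chi$. So by Lemma \ref{lem:exp}(b), for all $\kappa,R>0$ and every sufficiently large ball $K$,
\begin{equation}\label{eq:quiet2}
\P(Y\text{ is not $\kappa$-quiet on some subinterval of $[0,t]$ where }X\notin K)\le(t+1)e^{-Rr}.
\end{equation}

We also need some deterministic facts, which are familiar in the quadratic case (\cite{FW12}).

\begin{Lemma}\label{lem:det}
\leavevmode
\begin{itemize}
\item[(a)] $V$ is Lipschitz on $\bar D\times\bar D$, and $V(y,\{O_1,\dots,O_m\}\cup\partial D)=0$ for all $y\in\bar D$. The value $V_{ij}$, $j\ge1$, is approached by paths in $D$, and $V(y,\partial D)$ by paths that end outside $\bar D$.
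\item[(b)] For small $\delta>0$ there are $\delta',\kappa>0$ such that a $\kappa$-quiet path starting in $\bar B_{\delta'}(O_i)$ stays in $B_\delta(O_i)$. Moreover, $V(\bar B_{\delta'}(O_i),\bar D\setminus B_\delta(O_i))>0$.
\item[(c)] For $T,\eta>0$ there is $\kappa$ such that every $\kappa$-quiet path in $\bar D$ of duration $t\le T$ has $V(\gamma(0),\gamma(t))\le\eta$.
\item[(d)] For $R>0$ and an open neighborhood $\mathcal O$ of the zeros of $b_1$ in $\bar D$, there is $T$ such that $S_T\ge R$ for all paths in $\bar D\setminus\mathcal O$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Points $y,z\in\bar D$ are joined in $\bar D$ by a unit speed path of length at most $C|y-z|$. So $V(y,z)\le C|y-z|$, and the triangle inequality gives the first claim. With (B2) it gives the second. For the last claims, push the path slightly inward along a $C^1$ vector field supported near $\partial D$, or prolong it along the outer normal.

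(b) Choose $\delta'$ and $T$ so that trajectories from $\bar B_{\delta'}(O_i)$ stay in $B_{\delta/2}(O_i)$ and lie in $B_{\delta'/2}(O_i)$ at time $T$. Apply Gronwall's lemma on successive intervals of length $T$. The second claim holds because a path of small action has small $\|\dot N_\gamma\|_{L^q}$ and so is quiet.

(c) As $\kappa\to0$, limits of such paths are unperturbed trajectories in $\bar D$, and $V$ is continuous.

(d) By (B2) and compactness, there is $T_0$ such that no trajectory stays in $\bar D\setminus\mathcal O$ for time $T_0$. As level sets are compact, $S_{T_0}$ is bounded away from zero on paths in this set. The action is additive in time.
\end{proof}

\subsubsection*{Regeneration}

By (B3), there is a closed ball $U_i$ centered at $x_i$ such that $\binom\varphi\sigma\binom\varphi\sigma^T$ is uniformly positive definite for $x$ in the doubled ball $2U_i$ and $y$ near $O_i$. Let $C_0$ be a constant that serves in Lemma \ref{lem:step} for every $i$, with $K=U=U_i$, $\mathcal K=\bar D\times\{|v|=1\}$ and $\kappa=1/4$. Put
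\[
\Sigma_i=U_i\times\bar B_{C_0^2\e}(O_i),\qquad\Sigma=\textstyle\bigcup_i\Sigma_i.
\]
These sets are much smaller than the typical fluctuations of $Y$. They can nevertheless be reached at a negligible cost.

\begin{Lemma}\label{lem:descent}
Let $\rho$ and $\e$ be small, $x\in U_i$ and $|y-O_i|\le\rho$. With probability at least $\e^Ce^{-C\rho r}$, the pair $(X,Y)$ reaches $\Sigma_i$ by time $1$, before $Y$ leaves $B_{C\rho}(O_i)$.
\end{Lemma}

\begin{proof}
Suppose $z=|y-O_i|>C_0^2\e$. Lemma \ref{lem:step} applies with
\[
v=(O_i-y)/z,\qquad n=\max(C_0,rz),\qquad a=z/n.
\]
The step succeeds with probability at least $e^{-Cn}$. It then lasts at most $2n\vartheta\le2z$, and $|Y-O_i|\le Cz$ throughout. Since $b_1(O_i)=0$, the drift $b_1$ contributes at most $Cz^2$. So the step ends with $X\in U_i$ and $|Y-O_i|\le z/4+Cz^2\le z/2$. After at most $\log_2(1/\e)$ such steps we are in $\Sigma_i$. Their total duration is at most $4\rho$, and the values of $n$ sum to at most $2\rho r+C_0\log_2(1/\e)$.
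\end{proof}

Consider the rescaled process $(X(\e^2t),\e^{-1}(Y(\e^2t)-O_i))$ in the fixed convex domain $2U_i\times B_{2C_0^2}(0)$. It is uniformly elliptic there, with coefficients that are bounded and Lipschitz uniformly in $\e$. For such operators, the Dirichlet heat kernel at time one has a uniform positive lower bound on compact subsets of the domain (\cite{A68}). Let $\mathsf k_i$ be the transition density at time $\e^2$ of $(X,Y)$, killed on leaving the corresponding domain. Let $\nu_i$ be the uniform probability density on $\Sigma_i$. We conclude that, for some $\beta>0$ independent of $\e$,
\[
\mathsf k_i(z,\cdot)\ge2\beta\nu_i,\qquad z\in\Sigma_i.
\]

An \emph{attempt} begins at the first visit to $\Sigma$ after time $1$, and lasts for time $\e^2$. Each later attempt begins at the first visit to $\Sigma$ at least one unit of time after the previous attempt ends. An attempt leading from $z\in\Sigma_i$ to $z'$ \emph{succeeds} if the process is not killed in the above sense and an independent coin shows heads. The coin is tossed at the end of the attempt and has probability $\beta\nu_i(z')/\mathsf k_i(z,z')\le1/2$ of heads. We include the coins in the filtration. Given the past, an attempt succeeds with probability $\beta$, and its endpoint then has density $\nu_i$. Given the whole trajectory, the attempts fail independently, each with probability at least $1/2$.

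The first \emph{cycle} ends at the time $\xi$, the earlier of $\tau_D$ and the end of the first successful attempt. Put $I=0$ in the first case, and $I=j$ if the successful attempt was in $\Sigma_j$. Let $\P_j$ be the law of the process with initial density $\nu_j$. A successful attempt does not leave $D$. Hence, given $\xi$ and $I=j\ge1$, the process after time $\xi$ has law $\P_j$.

\begin{Lemma}\label{lem:cycle}
Let $K$ be a closed ball containing $K_0$ and all the $U_i$, and let $\zeta$ be a stopping time. On $\{\zeta<\xi,X(\zeta)\in K\}$, define windows by \eqref{eq:windows} with $\theta_0=\zeta$, and let $J$ be the number of $j$ with $\theta_j<\xi$. There is a deterministic $\Theta=e^{o(r)}$ such that, on this event, for $s\le1$ and nonempty closed $F\subset\bar D$,
\begin{gather}
\P(J>j\mid\F_\zeta)\le2e^{-j/\Theta},\qquad\E[1-e^{-s(\xi-\zeta)}\mid\F_\zeta]\le\Theta s^\alpha,\label{eq:short}\\
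\P(Y\text{ visits $F$ during }[\zeta,\xi]\mid\F_\zeta)\le\Theta e^{-rV(Y(\zeta),F)}.\label{eq:visit}
\end{gather}
Moreover, $\pi_{ij}:=\P_i(I=j)=e^{-r(V_{ij}+o(1))}$ for $0\le j\le m$, $j\ne i$.
\end{Lemma}

\begin{proof}
\emph{Proof of \eqref{eq:short}.} Fix $\eta>0$. By Lemma \ref{lem:det}(a), from each $y\in\bar D$ there is a path of action less than $\eta/2$ that either leaves $\bar D$, or reaches some $O_j$ and rests there for two units of time. Use Lemmas \ref{lem:tube} and \ref{lem:descent} and a finite cover of $\bar D$. We get an integer $T$ such that, from any point of $K\times\bar D$, with probability at least $e^{-\eta r}$ the process leaves $D$ by time $T$ or visits $\Sigma$ during $[2,T]$.

A visit to $\Sigma$ at time $t\ge2$ implies that an attempt begins in $[t-1-\e^2,t]$. So, given $\F_{\theta_j}$, the cycle ends by time $\theta_{j+T+1}$ with probability at least $\beta e^{-\eta r}$. As $\eta$ is arbitrary, this gives the first bound. The second follows, after enlarging $\Theta$, from Lemma \ref{lem:occ}(a) and
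\[
1-e^{-s(\xi-\zeta)}\le\sum_{j}\one_{\{\theta_j<\xi\}}\big(1-e^{-s(\theta_{j+1}-\theta_j)}\big).
\]

\emph{Proof of \eqref{eq:visit}.} Fix $\eta>0$ and $R>\max V$. Surround the $m_0$ zeros of $b_1$ in $\bar D$ by disjoint closed balls, so small that $V\le\eta$ between any two points of $\bar D$ in the same ball. By \eqref{eq:short}, we have $\xi-\zeta\le e^{2Rr/\alpha}$ except with probability $e^{-Rr}$. By Lemma \ref{lem:det}(d) and the upper bound in Theorem \ref{thm:ldp}, there is then an integer $T$ such that, except with probability $2e^{-Rr}$, $Y$ meets one of the balls in every subinterval of $[\zeta,\xi]$ of length $T$.

Put $n_0=(m_0+1)(T+2)$. Take $\kappa$ from Lemma \ref{lem:det}(c) for $T$ and $\eta/n_0$. By \eqref{eq:quiet2}, we can enlarge $K$, and redefine the windows, so that $Y$ is $\kappa$-quiet between windows up to time $\xi$, except with a further probability $e^{-Rr}$.

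Suppose none of these exceptions occurs and $Y(t_F)\in F$ for some $t_F\in[\zeta,\xi]$. Follow $Y$ from time $\zeta$ until it meets a ball, skip to its last visit to that ball before $t_F$, and repeat until $t_F$. The parts not skipped form at most $m_0+1$ intervals. In their interiors $Y$ avoids the balls, so each has length at most $T$. The values of $V$ between their endpoints sum to at least $V(Y(\zeta),F)-m_0\eta$. These intervals meet at most $n_0$ windows. Their portions between windows, at most $2n_0$ in number, account for at most $2\eta$.

For a path $\gamma$ on $[0,1]$, let $\mathcal C(\gamma)$ be the maximum of $\sum_lV(\gamma(t_l),\gamma(t_l'))$ over at most $m_0+1$ non-overlapping intervals $[t_l,t_l']$ on which $\gamma$ lies in $\bar D$. Let $\mathcal C_j=\mathcal C(Y(\theta_j+\cdot))\one_{\{\theta_j<\xi\}}$. We have shown that there is a set $\mathcal J$ of at most $n_0$ indices below $J$ with
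\[
\sum_{j\in\mathcal J}\mathcal C_j\ge V(Y(\zeta),F)-(m_0+2)\eta.
\]
The functional $\mathcal C$ is bounded, upper semicontinuous and at most $S_1$. By Theorem \ref{thm:ldp} and the upper half of Varadhan's lemma (\cite[Lemma 4.3.6]{DZ98}), $\E[e^{r\mathcal C_j}\mid\F_{\theta_j}]\le e^{o(r)}$. For a fixed $\mathcal J$, the last inequality thus has probability at most $\exp(-r[V(Y(\zeta),F)-(m_0+2)\eta-o(1)])$. Except with probability $Ce^{-r^2}$ we have $J\le\Theta r^2$, which leaves $e^{o(r)}$ choices of $\mathcal J$. As $\eta$ is arbitrary, \eqref{eq:visit} follows.

\emph{The transition probabilities.} The upper bound on $\pi_{ij}$ follows from \eqref{eq:visit} with $\zeta=0$ and the continuity of $V$. For $j\ge1$, take a nearly optimal path in $D$ from $O_i$ to $O_j$, followed by a rest of length two. By Lemmas \ref{lem:tube} and \ref{lem:descent}, for some $T$ an attempt in $\Sigma_j$ begins before $T\wedge\tau_D$ with probability at least $e^{-r(V_{ij}+\eta)}$. Consider the first such attempt. Given the trajectory, all earlier attempts fail with probability at least $2^{-T}$. Given the past, this one succeeds with probability $\beta$. For $j=0$, use a path that leaves $\bar D$ and let all attempts fail.
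\end{proof}

\subsubsection*{The duration of a cycle}

Choose test functions $f_i\ge0$, positive on $K_0$, with $\mu_{O_i}(f_i)=1$. Define
\[
w_i=\e^{2\alpha-2}\,\E_i\int_0^\xi f_i(X)dt.
\]
Under $\P_i$, let $\mathcal B_\delta$ be the event that $Y$ leaves $B_\delta(O_i)$ during $[0,\xi]$. For small $\delta$ it contains $\{I\ne i\}$.

\begin{Lemma}\label{lem:laplace}
We have $c\le w_i\le e^{o(r)}$. For all $\delta>0$ and $0<R_0<R$, uniformly in $s\in[e^{-Rr},e^{-R_0r}]$,
\begin{equation}\label{eq:laplace}
\E_i[1-e^{-s\xi}]=(1+o(1))\,w_is^\alpha,\qquad\E_i[1-e^{-s\xi};\mathcal B_\delta]=o(s^\alpha).
\end{equation}
\end{Lemma}

\begin{proof}
Take $K\supset\operatorname{supp}f_i$. Then $\int_0^\xi f_i(X)dt\le CJ$, so $w_i\le e^{o(r)}$ by \eqref{eq:short}. For the lower bound, apply \eqref{eq:lower} at $O_i$ with $p=0$, $s=n=1$, $\eta=1/4$ and $\vartheta=1/10$. It gives $\P(\tau_1\le1)\ge\frac14e^{-5/4}-e^{-10}>0$ for the localized pair. With probability tending to one, this pair agrees with $(X,Y)$ on $[0,1]$, and $\xi\ge1$. Since $a^2=10^{-\alpha}\e^{2-2\alpha}$, we get $w_i\ge c$.

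We may take $\delta$ small. Apply Lemma \ref{lem:det}(b) to $\delta$ to get $\delta_1$, and then to $\delta_1$ to get $\delta_2$ and $\kappa$. By \eqref{eq:short} and \eqref{eq:quiet2}, we can enlarge $K$ so that the following holds off an event $\mathcal N$ of probability at most $e^{-(R+1)r}$: $Y$ is $\kappa$-quiet on every subinterval of $[0,\xi]$ where $X\notin K$. Put
\[
\zeta=\inf\{t:X(t)\in K,\ |Y(t)-O_i|\ge\delta_2\},\qquad\xi'=\xi\wedge\zeta.
\]
Each excursion of $X$ from $K$ before $\xi'$ starts with $|Y-O_i|\le\delta_2$. So off $\mathcal N$ we have $|Y-O_i|<\delta_1$ on $[0,\xi']$, and hence $X(\xi')\in K$.

By \eqref{eq:visit}, $\P_i(\zeta<\xi)\le e^{-cr}$. Also, on $\{\zeta<\xi,\ |Y(\zeta)-O_i|\le\delta_1\}$, the conditional probability of leaving $B_\delta(O_i)$ during $[\zeta,\xi]$ is at most $e^{-cr}$. On $\{\zeta<\xi\}$ we have $1-e^{-s\xi}\le(1-e^{-s\zeta})+(1-e^{-s(\xi-\zeta)})$. Conditioning at $\zeta$ and using \eqref{eq:short} for both terms gives
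\[
\E_i[1-e^{-s\xi};\mathcal B_\delta]\le\P_i(\mathcal N)+2e^{-cr}\Theta s^\alpha=o(s^\alpha).
\]
In the same way, $\E_i[1-e^{-s\xi}]=\E_i[1-e^{-s\xi'}]+o(s^\alpha)$.

Now let $\la=s\e^2$ and $u=G_\la^{O_i}f_i=\bar u-h$. It\^o's formula for $e^{-st}u(X(t))$ on $[0,\xi']$ gives
\[
P_1-P_2=\E_ih(X(0))-\E_i\big[e^{-s\xi'}h(X(\xi'))\big]-\e^{-2}\E_i\int_0^{\xi'}e^{-st}(L_Y-L_{O_i})u(X)dt,
\]
where
\[
P_1=\bar u\,\E_i[1-e^{-s\xi'}],\qquad P_2=\e^{-2}\E_i\int_0^{\xi'}e^{-st}f_i(X)dt.
\]
The event $\mathcal N$ contributes at most $C\la^{-1}\P_i(\mathcal N)=o(1)$ to the right-hand side. Off $\mathcal N$ we use \eqref{eq:freeze} and the bound for $h$ on $K$. This yields
\begin{equation}\label{eq:P12}
|P_1-P_2|\le C_K+C\omega(\delta)(P_1+P_2),
\end{equation}
with $C$ independent of $\delta$. Since $\bar u\sim(s\e^2)^{-\alpha}$,
\[
\e^{2\alpha}P_1=(1+o(1))s^{-\alpha}\E_i[1-e^{-s\xi}]+o(1).
\]
By \eqref{eq:short} and the Cauchy--Schwarz inequality,
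\[
|\e^{2\alpha}P_2-w_i|\le C\e^{-2}\E_i\big[J(1-e^{-s\xi}+\one_{\{\zeta<\xi\}})\big]\le e^{o(r)}(s^{\alpha/2}+e^{-cr/2})\to0.
\]
Multiply \eqref{eq:P12} by $\e^{2\alpha}/w_i$, let $\e\to0$, and then let $\delta\to0$.
\end{proof}

\subsubsection*{The master equation}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Define
\[
Q_{ij}=\pi_{ij}/w_i\quad(0\le j\le m,\ j\ne i),\qquad Q_{ii}=-\sum_{0\le j\le m,\ j\ne i}Q_{ij}.
\]
Then \eqref{eq:rates} follows from Lemmas \ref{lem:cycle} and \ref{lem:laplace}. We first prove \eqref{eq:master} under $\P_i$, along an arbitrary family of times $t=t(\e)\in[e^{R_0r},e^{Rr}]$, where $0<R_0<R$ are fixed.

\emph{Step 1: Laplace transforms.} Say that a cycle has type $j$ if it starts from $\nu_j$. Let $p_{ij}(u)$ be the $\P_i$-probability that $u<\tau_D$ and that the cycle in progress at time $u$ has type $j$. Let $s=z/t$ with $z>0$ fixed, and put
\[
\hat p=s\int_0^\infty e^{-su}p(u)du,\qquad\hat\pi_{il}=\E_i[e^{-s\xi};I=l],\qquad k_i=\E_i[1-e^{-s\xi}].
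\]
The renewal equation is $\hat p_{ij}=k_i\delta_{ij}+\sum_{l=1}^m\hat\pi_{il}\hat p_{lj}$. Since $k_i+\sum_{l=0}^m\hat\pi_{il}=1$, it can be written, with $\hat p_{0j}=0$, as
\[
k_i\hat p_{ij}-\sum_{0\le l\le m,\ l\ne i}\hat\pi_{il}(\hat p_{lj}-\hat p_{ij})=k_i\delta_{ij}.
\]
By \eqref{eq:laplace}, $k_i=(1+o(1))w_is^\alpha$ and $\hat\pi_{il}=\pi_{il}+o(s^\alpha)$ for $l\ne i$. Dividing by $w_i$ gives $(s^\alpha-Q)\hat p=s^\alpha(\mathrm{Id}+o(1))$. The matrix $s^\alpha(s^\alpha-Q)^{-1}$ is substochastic, so
\[
\hat p=s^\alpha(s^\alpha-Q)^{-1}+o(1).
\]
By \eqref{eq:ML}, the Laplace transforms of the uniformly bounded functions $u\mapsto p(ut)-E_\alpha((ut)^\alpha Q)$ tend to zero. Exponentials span a dense subspace of $L^1(0,\infty)$. Hence, for $\kappa\in(0,1/2)$,
\begin{equation}\label{eq:weak}
\int_{1-\kappa}^{1+\kappa}\big[p(ut)-E_\alpha((ut)^\alpha Q)\big]du\to0.
\end{equation}

\emph{Step 2: fixed times.} Restart the process with law $\P_1$ after each exit from $D$. This gives an infinite sequence of cycles, with starting times $0=\xi_0<\xi_1<\cdots$ and types $I_0,I_1,\dots$. Consider the weighted renewal measure $\mathcal U_i=\sum_n\E_i[w_{I_n}\delta_{\xi_n}]$. Telescoping gives $\sum_n\E_i[e^{-s\xi_n}k_{I_n}]=1$. Therefore $\int e^{-su}\mathcal U_i(du)=(1+o(1))s^{-\alpha}$. By the continuity theorem for Laplace transforms,
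\[
t^{-\alpha}\mathcal U_i[0,ut]\to u^\alpha/\Gamma(1+\alpha),\qquad u>0.
\]
Conditioning at the first $\xi_n\ge(1-\kappa)t$, we obtain
\begin{equation}\label{eq:age}
\P_i(|\xi_n-t|\le\kappa t\text{ for some }n)\le\frac{\mathcal U_i[(1-\kappa)t,(1+2\kappa)t]}{\min_l\mathcal U_l[0,\kappa t]}\le C\kappa^{1-\alpha}+o(1).
\end{equation}
So $|p(ut)-p(t)|\le C\kappa^{1-\alpha}+o(1)$ for $|u-1|\le\kappa$. Because $\mathcal M$ has a density, \eqref{eq:ML} shows that $E_\alpha((ut)^\alpha Q)$ is continuous at $u=1$, uniformly in $t$ and $Q$. Letting $\kappa\to0$ after using \eqref{eq:weak}, we conclude that $p(t)-E_\alpha(t^\alpha Q)\to0$.

Next consider the cycles that start by time $t$, last at least $\kappa t$, and leave the $\delta$-neighborhood of their initial equilibrium. By \eqref{eq:laplace}, their expected number is at most
\[
\mathcal U_i[0,t]\,\max_lw_l^{-1}\P_l(\xi\ge\kappa t,\mathcal B_\delta)=O(t^\alpha)\,o((\kappa t)^{-\alpha})\to0.
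\]
Together with \eqref{eq:age}, this shows that with probability tending to one $Y(t)$ is within $\delta$ of the equilibrium at which the current cycle started. Thus \eqref{eq:master} holds under $\P_i$, uniformly on $[e^{R_0r},e^{Rr}]$.

\emph{Step 3: other times and initial points.} Take $R>\alpha^{-1}\max_iV_{i0}$. The row sums of $E_\alpha(t^\alpha Q)$ are at most $\E\exp(-t^\alpha\mathcal M\min_iQ_{i0})$, which tends to zero uniformly in $t\ge e^{Rr}$. By Step 2, $\P_i(\tau_D>e^{Rr})\to0$ as well. So \eqref{eq:master} holds under $\P_i$ uniformly in $t\ge e^{R_0r}$, for every $R_0>0$.

Now start from $(x,y)$ with $y\in D_i$, and fix a small $\delta$. Use \eqref{eq:quiet1}, Gronwall's lemma and Lemma \ref{lem:det}(b). For some $T$ and all small $R_0$, with probability tending to one, $Y$ stays close to the unperturbed trajectory on $[0,T]$ and in $B_\delta(O_i)$ on $[T,e^{R_0r}]$. By Lemma \ref{lem:det}(b), $V_{ij}>0$ for $j\ne i$. So for small $R_0$ we have $E_\alpha(t^\alpha Q)\to\mathrm{Id}$ uniformly in $t\le e^{R_0r}$. This proves \eqref{eq:master} on $[t_\e,e^{R_0r}]$, up to the oscillation of $F$ on $B_\delta(O_i)$.

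By \eqref{eq:short} with $K\ni x$, the first cycle ends before $e^{R_0r/2}$ with probability tending to one. By the previous paragraph, $\P_{x,y}(I=i)\to1$. For $t\ge e^{R_0r}$, apply the result for $\P_i$ at the time $t-\xi=(1+o(1))t$, and use the continuity of $E_\alpha$ noted in Step 2. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Corollary \ref{cor:exit}}\label{sec:cor}

Put $T_\e=(Q^\e_{10})^{-1/\alpha}$. Then \eqref{eq:rates} gives $r^{-1}\log T_\e\to V_{10}/\alpha$, and \eqref{eq:master} with $F\equiv1$ gives the limit law.

Let $F\subset\partial D$ be a nonempty closed set containing no minimizer, so that $V(O_1,F)>V_{10}$. Sum over the cycles and use Lemma \ref{lem:cycle}:
\[
\P_1(Y(\tau_D)\in F)=\frac{\P_1(I=0,\ Y(\xi)\in F)}{\pi_{10}}\le e^{-r(V(O_1,F)-V_{10}-o(1))}\to0.
\]
We saw in Step 3 above that $\P_{x,y}(I=1)\to1$. Hence the same conclusion holds under $\P_{x,y}$. \qed

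\end{document}
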